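\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\title[Groups from trees]{Groups from trees: a short proof that elementary amenability is not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Fw}{\mathbb{F}_{\omega}}
\newcommand{\Gw}{\mathscr{G}}
\newcommand{\conc}{^{\smallfrown}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\EA}{\mathrm{EG}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{abstract}
Wesolek and Williams characterized elementary amenability by a chain condition and proved that it defines a co-analytic, non-Borel set of marked groups. We give short, self-contained proofs of both results. Two fixed permutations, restricted to a set determined by a tree, generate an elementary amenable group exactly when the tree is well-founded. The argument uses no ordinal ranks, and it shows that the set is in fact $\Pi^1_1$-complete. We then shorten the proofs of their non-Borelness results for three classical chain conditions. For the maximal condition on normal subgroups, we again obtain completeness, already among three-step solvable groups.
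\end{abstract}

\maketitle

\section{Introduction}

Elementary amenable groups are assembled from finite and abelian groups by extensions and increasing unions. The assembly may take transfinitely many steps, and one can ask whether the class has a more economical description. Descriptive set theory makes this question precise: is the class a Borel subset of the space $\Gw$ of marked groups? P. Wesolek and J. Williams \cite{WW17} showed that it is not. In this note we give a direct proof of their theorem.

We begin with their chain condition. For a group $K$ and $n\geq 0$, let $S_n(K)$ be the intersection of $[K,K]$ with all normal subgroups of $K$ of index at most $n+1$.

\begin{thm}[{\cite[Theorem 1.2]{WW17}}]\label{thm:chain}
A countable group $G$ fails to be elementary amenable exactly when there are non-trivial subgroups $G=G_0\geq G_1\geq\dots$ and finitely generated subgroups $K_n\leq G_n$ with $G_{n+1}=S_n(K_n)$ for all $n\geq 0$.
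\end{thm}

The main theorem is the following.

\begin{thm}\label{thm:main}
The elementary amenable groups form a $\Pi^1_1$-complete subset of $\Gw$, and so do the finitely generated ones and the $2$-generated ones. In particular, these sets are co-analytic and not Borel.
\end{thm}

This contains \cite[Theorem 1.3]{WW17}. Completeness was asked for in \cite[Question 8.5]{WW17} and is, to our knowledge, new. As in \cite{WW17}, one recovers R. I. Grigorchuk's answer \cite{G84} to a question of M. Day \cite{D57}.

\begin{cor}\label{cor:day}
Some $2$-generated amenable group is not elementary amenable.
\end{cor}

The proof in \cite{WW17}, the only earlier one we know of, passes from groups to trees. It attaches a family of decomposition trees to each group, verifies that this is done in a Borel way, and develops the properties of the resulting ordinal ranks. An embedding theorem then shows that the ranks are unbounded, and the boundedness theorem for $\Pi^1_1$-ranks finishes the argument. We pass from trees to groups, and none of these steps is needed. One recursive formula defines a group $G_T$ for every tree $T$, and two commutator computations decide when $G_T$ is elementary amenable. The only outside result used for Theorems~\ref{thm:chain} and~\ref{thm:main} is the completeness of the set of well-founded trees.

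The ingredients of the construction have a history. Spacing out the support of an element so that its shifts almost commute is the device behind the embedding theorems of B. H. Neumann and H. Neumann \cite{NN59} and P. Hall \cite{H61}, which are used in \cite{WW17}. Our recursion resembles that of the Basilica group \cite{GZ02}, and similar recursions over the alphabet $\Zb$ occur in work of B. Reinke \cite{R20}. Ruling out elementary amenability by descending through a rooted tree is also a familiar strategy; cf.\ \cite{GZ02,J15}.

We next treat the other three chain conditions studied in \cite{WW17}. Let $\mc M_C$, $\mc M_{\max}$, and $\mc M_n$ be the sets of marked groups with, respectively, the minimal condition on centralizers, the maximal condition on subgroups, and the maximal condition on normal subgroups (max-n).

\begin{thm}[{\cite[Theorem 1.1]{WW17}}]\label{thm:others}
The sets $\mc M_C$, $\mc M_{\max}$, and $\mc M_n$ are co-analytic and not Borel, and so are their subsets of finitely generated groups.
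\end{thm}

For $\mc M_C$ and $\mc M_{\max}$, we keep the classical embedding theorems quoted in \cite{WW17} and replace the analysis of ranks by a single lemma. (H. K. Yumak \cite{Y26} has shown that $\mc M_C$ is $\Pi^1_1$-complete in $\Gw$, using infinitely generated right-angled Artin groups.) For $\mc M_n$, we give another direct construction of groups from trees. These groups are three-step solvable, so the answer to \cite[Question 8.2]{WW17} is negative.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:EA} proves Theorems~\ref{thm:chain} and~\ref{thm:main}. Sections~\ref{sec:cmax} and~\ref{sec:maxn}, which are independent of it, prove Theorem~\ref{thm:others}. The routine measurability checks are collected in Section~\ref{sec:Borel}, and Section~\ref{sec:remarks} records what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of marked groups}
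Let $\Fw$ be the free group on $y_0,y_1,\dots$. The \textbf{space of marked groups} $\Gw$ is the compact subspace of $2^{\Fw}$ consisting of the normal subgroups; a point $N$ stands for the group $\Fw/N$. A group with a list of $m$ generators gives a point of the closed set $\Gw_m:=\{N\mid y_i\in N\text{ for all }i\geq m\}$. We put $\Gw_{fg}:=\bigcup_m\Gw_m$. A map $x\mapsto N_x$ into $\Gw$ is Borel if $\{x\mid \gamma\in N_x\}$ is Borel for each $\gamma\in\Fw$.

Groups act on the left, and $[g,h]:=ghg^{-1}h^{-1}$.

\subsection{Descriptive set theory}
Our reference is \cite{K95}. A subset of a Polish space is \textbf{analytic} if it is the projection of a Borel subset of a product with another Polish space. It is \textbf{co-analytic}, or $\Pi^1_1$, if its complement is analytic. A co-analytic set is \textbf{$\Pi^1_1$-complete} if every co-analytic set is its preimage under some Borel map. Such a set is not Borel.

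Let $\Pb:=\{1,2,\dots\}$. A \textbf{tree} is a non-empty subset of $\Pb^{<\Nb}$ closed under initial segments. The trees form a closed subspace $Tr$ of $2^{\Pb^{<\Nb}}$. A \textbf{branch} of $T$ is an infinite sequence whose finite initial segments all lie in $T$, and $T$ is \textbf{well-founded} if it has no branch.

\begin{thm}[{\cite[Theorem 27.1]{K95}}]\label{thm:WF}
The set $WF\subseteq Tr$ of well-founded trees is $\Pi^1_1$-complete.
\end{thm}

For $(n)\in T$, let $T_n:=\{s\mid n\conc s\in T\}$. To prove a statement about all well-founded trees $T$, one may assume it for all the $T_n$, since an endless descent through counterexamples would trace out a branch.

\section{Elementary amenable groups}\label{sec:EA}

\subsection{The chain condition}
The class $\EA$ of \textbf{elementary amenable groups} is generated from the finite and the countable abelian groups by extensions, countable increasing unions, subgroups, and quotients.

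\begin{obs}[Chou \cite{Ch80}]\label{obs:chou}
Extensions and increasing unions suffice to generate $\EA$.
\end{obs}
\begin{proof}
Let $\mc E$ be the class these two operations generate. A subquotient of an extension is an extension of subquotients, and likewise for increasing unions. The class of groups all of whose subquotients lie in $\mc E$ is thus closed under all four operations, so it contains $\EA$.
\end{proof}

\begin{defn}
A \textbf{chain} in a group is a sequence $(K_n)_{n\geq 0}$ of finitely generated subgroups with $K_{n+1}\leq S_n(K_n)$ for all $n$.
\end{defn}

If $\phi\colon K\to L$ is a homomorphism and $m\geq n$, then $\phi(S_m(K))\leq S_n(L)$, because taking preimages does not increase the index. Homomorphic images and tails of chains are therefore chains.

\begin{thm}\label{thm:char}
For $G=\Fw/N$, the following are equivalent:
\begin{enumerate}[(1)]
\item $G\in\EA$.
\item Every chain in $G$ has a trivial term.
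\item Every chain in $\Fw$ has a term contained in $N$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Finite groups and abelian groups satisfy (2). The property passes to increasing unions, since $K_0$ lies in one term of the union. It also passes to extensions: if $M$ and $G/M$ satisfy (2), then any chain in $G$ has a tail inside $M$, and that tail has a trivial term. Observation~\ref{obs:chou} now applies.

$(2)\Rightarrow(3)$. Project the chain to $G$.

$(3)\Rightarrow(1)$. Call $L\leq\Fw$ \emph{bad} if $LN/N\notin\EA$. As $\EA$ is closed under increasing unions, each bad subgroup contains a finitely generated bad subgroup. If $L$ is finitely generated, it has finitely many subgroups of each finite index, so $L/S_n(L)$ embeds in the product of an abelian group and a finite group. If $L$ is also bad, it follows that $S_n(L)$ is bad. When $G\notin\EA$, we may thus start from $\Fw$ and alternate these two steps to obtain a chain of bad subgroups. None of them lies in $N$.
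\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Subgroups $K_n$ as in the statement form a chain with no trivial term. Conversely, given such a chain in $G$, put $G_0:=G$ and $G_{n+1}:=S_n(K_n)$. The theorem is thus the equivalence of (1) and (2).
\end{proof}

\begin{cor}\label{cor:coan}
$\EA$ is co-analytic in $\Gw$.
\end{cor}
\begin{proof}
Let $Y$ be the countable discrete set of finitely generated subgroups of $\Fw$. The pairs $(N,(K_n))$ such that $(K_n)$ is a chain with no term inside $N$ form a closed subset of $\Gw\times Y^{\Nb}$. By (3), its projection is $\Gw\setminus\EA$.
\end{proof}

\subsection{The group of a tree}
Let $X$ be the set of finite words in the alphabet $\Pb\times\Zb$. Define permutations $a,b$ of $X$, fixing the empty word, by recursion on length:
\[
a\big((n,i)w\big):=(n,i+1)w,\qquad
b\big((n,i)w\big):=
\begin{cases}
(n,i)\,a(w), & \text{if }i=0,\\
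(n,i)\,b(w), & \text{if }i=n,\\
(n,i)\,w, & \text{else.}
\end{cases}
\]
For a tree $T$, let $X_T$ be the set of words $(n_1,i_1)\cdots(n_k,i_k)$ with $(n_1,\dots,n_k)\in T$. Neither $a$ nor $b$ changes the first coordinate of any letter, so $X_T$ is invariant. We define
\[
G_T:=\grp{\,a|_{X_T},\ b|_{X_T}\,}\in\Gw_2.
\]

\begin{lem}\label{lem:wf}
If $T$ is well-founded, then $G_T\in\EA$.
\end{lem}
\begin{proof}
We may assume that $G_{T_n}\in\EA$ for all $(n)\in T$. The non-empty words of $X_T$ are partitioned into the blocks $B_{n,i}:=(n,i)X_{T_n}$ with $(n)\in T$ and $i\in\Zb$. The generators of $G_T$ and their inverses permute the blocks, acting on the suffixes in each block by an element of $G_{T_n}$. Hence so does every element of $G_T$.

Let $D$ consist of the elements of $G_T$ that preserve every block and act trivially on all but finitely many. Then $D$ is normal in $G_T$ and embeds in $\bigoplus_{n,i}G_{T_n}$, so $D\in\EA$.

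The conjugate $a^kba^{-k}$ preserves every block and is supported on the blocks of the form $B_{n,k}$ or $B_{n,k+n}$. For $j<k$, the supports of $a^jba^{-j}$ and $a^kba^{-k}$ can therefore meet only in the single block $B_{k-j,k}$, so the commutator of these elements lies in $D$. The normal closure of $b$ in $G_T/D$ is thus abelian, with cyclic quotient. We conclude that $G_T\in\EA$.
\end{proof}

\begin{lem}\label{lem:if}
If $T$ has a branch, then $G_T\notin\EA$.
\end{lem}
\begin{proof}
For $m>n\geq 1$, put $u:=[b,a^m]$ and $v:=a^{-n}ua^n$. The element $a^mb^{-1}a^{-m}$ fixes all words beginning with $(n,0)$ or $(n,n)$, so $u$ agrees with $b$ on these words. Hence
\begin{equation}\label{eq:descent}
u\big((n,0)w\big)=(n,0)\,a(w)\quad\text{and}\quad v\big((n,0)w\big)=(n,0)\,b(w).
\end{equation}

We iterate this along a branch $(n_0,n_1,\dots)$ of $T$. Set $a_0:=a$, $b_0:=b$, and
\[
a_{k+1}:=[b_k,a_k^{m_k}],\qquad b_{k+1}:=a_k^{-n_k}a_{k+1}a_k^{n_k},\qquad\text{where }m_k:=(n_k+1)\,(k+1)!.
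\]
Let $K_k:=\grp{a_k,b_k}$. The element $a_{k+1}$ is a commutator in $K_k$, and it dies in each quotient of $K_k$ of order at most $k+1$ because $a_k^{m_k}$ does. Thus $a_{k+1}$ and its conjugate $b_{k+1}$ lie in $S_k(K_k)$, and $(K_k)$ is a chain.

Let $p_k:=(n_0,0)\cdots(n_{k-1},0)\in X_T$. By \eqref{eq:descent} and induction on $k$,
\[
a_k(p_kw)=p_k\,a(w)\quad\text{and}\quad b_k(p_kw)=p_k\,b(w)
\]
for all $w\in X$. In particular, $a_k$ moves $p_{k+1}$. The image of $(K_k)$ in $G_T$ is therefore a chain with no trivial term, and $G_T\notin\EA$ by Theorem~\ref{thm:char}.
\end{proof}

\subsection{$\EA$ is $\Pi^1_1$-complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\EA$, $\EA\cap\Gw_{fg}$, and $\EA\cap\Gw_2$ are co-analytic by Corollary~\ref{cor:coan}. A given element of $\grp{a,b}$ is trivial in $G_T$ exactly when $X_T$ contains no word that it moves. This is a closed condition on $T$, so $T\mapsto G_T$ is Borel. By Lemmas~\ref{lem:wf} and~\ref{lem:if}, each of the three sets has preimage $WF$ under this map. Now apply Theorem~\ref{thm:WF}.
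\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:day}]
Amenability is a Borel condition (Lemma~\ref{lem:amen}), so the set of $T$ with $G_T$ amenable is Borel. It contains the non-Borel set $WF$, hence it also contains a tree $T$ with a branch. For this tree, $G_T\notin\EA$.
\end{proof}

\section{The minimal condition on centralizers and the maximal condition on subgroups}\label{sec:cmax}

As in \cite{WW17}, we argue by boundedness. We apply it to a relation between groups, so that no trees have to be attached to them. A well-founded relation $\prec$ has the rank function $r(x):=\sup\{r(y)+1\mid y\prec x\}$. If $\prec$ is an analytic relation on a Polish space, then $r$ is bounded by a countable ordinal \cite[Theorem 31.1]{K95}.

\begin{lem}\label{lem:bound}
Let $\mc C\subseteq\Gw$ be non-empty, and suppose that
\begin{enumerate}[(i)]
\item no member of $\mc C$ contains a copy of $\bigoplus_{\Nb}\Sym(3)$, and
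\item for every sequence $(H_i)$ in $\mc C$, some $G\in\mc C$ contains a copy of each $H_i\times\Sym(3)$.
\end{enumerate}
Then $\mc C$ is not Borel.
\end{lem}
\begin{proof}
Write $H\prec G$ if $H,G\in\mc C$ and $H\times\Sym(3)$ embeds in $G$. An infinite sequence $G_0\succ G_1\succ\dots$ would embed $\bigoplus_{\Nb}\Sym(3)$ in $G_0$, so $\prec$ is well-founded. If $\mc C$ is Borel, then $\prec$ is analytic, since an embedding is coded by a function $\Fw\times\Sym(3)\to\Fw$ subject to countably many clopen conditions. The rank function then takes countably many values on $\mc C$. Choose groups $H_i$ realizing all of them. The group given by (ii) has rank larger than each of these values, a contradiction.
\end{proof}

We verify (ii) with the following classical results, stated in the form in which they are used in \cite[Sections 3 and 4]{WW17}.

\begin{thm}\label{thm:embed}\leavevmode
\begin{enumerate}[(a)]
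\item \textup{(\cite[Section 4.1]{MKS66})} Let $g\neq e$ be an element of a free product. If $g$ lies in a conjugate of a factor, then its centralizer lies in that conjugate. Otherwise its centralizer is cyclic.
\item \textup{(Karrass, Solitar \cite[Corollary, p.~949]{KS71})} Every group in $\mc M_C$ embeds in a $3$-generated group in $\mc M_C$.
\item \textup{(Olshanskii \cite[Theorem 2]{Ol89})} Any sequence $(A_i)$ of non-trivial countable groups embeds in one $2$-generated group whose proper subgroups are infinite cyclic, infinite dihedral, or conjugate into some $A_i$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cmax}
Neither $\mc M_C\cap\Gw_{fg}$ nor $\mc M_{\max}\cap\Gw_{fg}$ is Borel.
\end{thm}
\begin{proof}
Both chain conditions pass to subgroups and fail in $\bigoplus_{\Nb}\Sym(3)$, which gives condition (i) of Lemma~\ref{lem:bound}. Both also pass from $H_i$ to $A_i:=H_i\times\Sym(3)$. For $\mc M_{\max}$, all subgroups of the group given by (c) are then finitely generated, so (ii) holds.

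For $\mc M_C$, it suffices by (b) to show that the free product of the $A_i$ lies in $\mc M_C$. Suppose it has centralizers $C(Z_0)>C(Z_1)>\dots$. We may assume the sets $Z_k$ increase and $Z_0$ contains some $g\neq e$. Choose $h_k\neq e$ in $C(Z_k)$, so that $h_k\in C(g)$ and $Z_k\subseteq C(h_k)$. If $g$ lies in a conjugate $A$ of a factor, then (a) puts every $C(Z_k)$ and every $Z_k$ inside $A$, contradicting $A\in\mc M_C$. Otherwise $C(g)$ and $C(h_k)$ are cyclic by (a). Then $C(h_k)$ contains both $C(g)$ and $Z_k$, so $C(Z_k)=C(g)$ for all $k$, again a contradiction.
\end{proof}

\section{The maximal condition on normal subgroups}\label{sec:maxn}

Here we turn a tree into a commutative ring, and the ring into a group. The ring is a variant of the large Noetherian rings of M. Nagata \cite{N62} and T. H. Gulliksen \cite{Gu74}. The group uses the spacing along powers of $2$ from \cite{H61}.

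Let $A:=\Qb[x_s\mid s\in\Pb^{<\Nb}]$, and let $P_s$ be the prime ideal generated by the $x_r$ with $r$ an initial segment of $s$. It has height $|s|+1$. For a tree $T$, put
\[
U_T:=A\setminus\bigcup_{s\in T}P_s\quad\text{and}\quad R_T:=U_T^{-1}A.
\]

\begin{lem}\label{lem:ring}
$R_T$ is Noetherian if and only if $T$ is well-founded.
\end{lem}
\begin{proof}
Along a branch, the ideals $P_sR_T$ increase strictly. Conversely, suppose $R_T$ is not Noetherian. By Cohen's theorem \cite{C50}, a commutative ring whose primes are finitely generated is Noetherian. So $A$ has a prime $Q\subseteq\bigcup_{s\in T}P_s$ that is not finitely generated. Enumerate the variables, let $A_k$ be the polynomial ring on the first $k$, and put $Q_k:=(Q\cap A_k)A$. The $Q_k$ are finitely generated primes increasing to $Q$. They do not stabilize, so their heights tend to infinity.

Let $M_k$ be the set of $s\in T$ that are minimal subject to $Q_k\subseteq P_s$. There are only finitely many ideals $P_s\cap A_k$, so $M_k\neq\emptyset$ by prime avoidance. If $s\in M_k$ is non-empty, then minimality forces $x_s\in A_k$, so $M_k$ is finite. Each member of $M_{k+1}$ extends a member of $M_k$, and K\"onig's lemma gives $s_0\subseteq s_1\subseteq\dots$ with $s_k\in M_k$. Since $|s_k|+1$ is at least the height of $Q_k$, the union of the $s_k$ is a branch.
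\end{proof}

Let $V$ be the vector space with basis $(e_i)_{i\in\Zb}$ over the fraction field of $A$. List the elements of $A$, with repetitions allowed, as $f_0,f_1,\dots$, where $f_0=f_1=2$. Consider three permutations of $V$:
\begin{enumerate}[$\bullet$]
\item the translation $\tau$ by $e_0$;
\item the linear map $t$ with $te_i=e_{i+1}$;
\item the diagonal linear map $d$ which multiplies $e_{2^k}$ by $f_k$ whenever $f_k\in U_T$ and fixes all other $e_i$.
\end{enumerate}
Define $H_T:=\grp{\tau,t,d}\in\Gw_3$.

\begin{lem}\label{lem:maxn}
$H_T$ is solvable of derived length at most three, and it satisfies max-n if and only if $R_T$ is Noetherian.
\end{lem}
\begin{proof}
The group $\Delta:=\grp{t,d}$ is metabelian, since the conjugates of $d$ are diagonal. Let $\Lambda$ be the ring of operators generated by $\Delta$. The only powers of $2$ that differ by one are $1$ and $2$, so $(d-1)t^{-1}(d-1)t$ is the coordinate projection onto $e_1$. Multiplying by powers of $t$ and $d$, we find in $\Lambda$ all matrix units and their multiples by $f^{\pm1}$ for $f\in U_T$. These scalars generate the ring $R_T$, because $U_T$ contains $\Qb\setminus\{0\}$ and each $1+x_s$. Hence $\Lambda$ contains every finitely supported matrix over $R_T$.

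The $\Delta$-invariant subgroups of $M:=\bigoplus_iR_Te_i$ are therefore exactly the subgroups $\bigoplus_iIe_i$ with $I$ an ideal of $R_T$. In particular, $H_T=M\rtimes\Delta$. Finitely generated metabelian groups satisfy max-n \cite[Theorem 3]{H54}, so $H_T$ satisfies max-n exactly when the $\Delta$-invariant subgroups of $M$ satisfy the ascending chain condition.
\end{proof}

\begin{thm}\label{thm:maxn}
The sets $\mc M_n$ and $\mc M_n\cap\Gw_{fg}$ are $\Pi^1_1$-complete, as are their subsets of solvable groups of derived length at most three.
\end{thm}
\begin{proof}
Bounding the derived length is a closed condition, so these sets are co-analytic by Lemma~\ref{lem:coan}. The map $T\mapsto H_T$ is Borel by Lemma~\ref{lem:HT}. By Lemmas~\ref{lem:ring} and~\ref{lem:maxn}, each of the sets has preimage $WF$ under it.
\end{proof}

Since $\Gw_{fg}$ is Borel, Theorem~\ref{thm:others} follows from Theorems~\ref{thm:cmax} and~\ref{thm:maxn} together with Lemma~\ref{lem:coan}.

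\section{Borel functions and sets}\label{sec:Borel}

Three verifications remain. None is needed for Theorem~\ref{thm:chain} or Theorem~\ref{thm:main}.

\begin{lem}\label{lem:HT}
The map $T\mapsto H_T$ is Borel.
\end{lem}
\begin{proof}
Each condition $f_k\in U_T$ is closed in $T$. Whether a given word in $\tau,t,d$ fixes a given vector depends on finitely many of these conditions, and $V$ is countable.
\end{proof}

\begin{lem}\label{lem:coan}
The sets $\mc M_C$, $\mc M_{\max}$, and $\mc M_n$ are co-analytic.
\end{lem}
\begin{proof}
We have $N\notin\mc M_{\max}$ exactly when some $(\gamma_k)\in\Fw^{\Nb}$ satisfies $\gamma_k\notin\grp{\gamma_0,\dots,\gamma_{k-1}}N$ for all $k$. The same holds for $\mc M_n$ with normal closures in place of generated subgroups. Finally, $N\notin\mc M_C$ exactly when some $(\gamma_k),(\delta_k)\in\Fw^{\Nb}$ satisfy $[\gamma_i,\delta_k]\in N$ for all $i<k$ and $[\gamma_k,\delta_k]\notin N$ for all $k$. Each complement is thus the projection of a Borel set.
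\end{proof}

\begin{lem}[Folklore]\label{lem:amen}
The amenable groups form a Borel subset of $\Gw$.
\end{lem}
\begin{proof}
By F\o lner's criterion, $\Fw/N$ is amenable exactly when, for each finite $E\subseteq\Fw$ and $n\geq1$, there is a finite non-empty $B\subseteq\Fw$ whose image $\bar B$ satisfies $n|\gamma\bar B\setminus\bar B|\leq|\bar B|$ for all $\gamma\in E$. For fixed $E$, $n$, and $B$, this is a clopen condition on $N$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

The ordinal invariants of \cite{WW17}, such as the decomposition rank, carry information about individual groups. Our arguments bypass them and do not reprove their finer properties.

Of the four sets in \cite[Question 8.5]{WW17}, completeness now holds for $\EA$ and $\mc M_n$ by Theorems~\ref{thm:main} and~\ref{thm:maxn}, and for $\mc M_C$ by \cite{Y26}. Lemma~\ref{lem:bound} produces no reduction, so it does not settle the remaining cases.

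\begin{quest}
Are $\mc M_{\max}$ and $\mc M_C\cap\Gw_{fg}$ $\Pi^1_1$-complete?
\end{quest}

\end{document}
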